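\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*), ref=(\roman*)}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Cp}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nnorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\title[Locally almost square spaces without the D2P]{Locally almost square Banach spaces without the diameter 2 property}
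\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the problem of whether a locally almost square Banach space can fail the diameter 2 property. We first show that every Banach space containing $c_0$ has an equivalent locally almost square norm whose unit ball has non-empty relatively weakly open subsets of arbitrarily small diameter. We then separate the two properties isomorphically. We construct an asymptotically uniformly convex space of type 2 in which every unit vector is the midpoint of a segment of length 2 on the unit sphere. This space has the point of continuity property, so none of its subspaces can be renormed with the diameter 2 property. We also obtain a locally almost square Kadec norm on $C[0,1]$ and a weakly almost square space of type 2.
\end{abstract}

\maketitle

\section{Introduction}

Almost square Banach spaces and their local and weak variants were introduced in \cite{ALL} as geometric conditions that force diameter 2 properties. Recall that a Banach space $X$ is \emph{locally almost square} (LASQ) if for every $x\in S_X$ there is a sequence $(y_n)$ in $B_X$ with $\norm{x\pm y_n}\to1$ and $\norm{y_n}\to1$. It is \emph{weakly almost square} (WASQ) if this sequence can be taken weakly null. Kubiak \cite{Kubiak} observed that the first condition gives diameter 2 to every slice of $B_X$, and that the second gives diameter 2 to every non-empty relatively weakly open subset of $B_X$. These conclusions are called the \emph{local diameter 2 property} (LD2P) and the \emph{diameter 2 property} (D2P).

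The LD2P and the D2P were separated in \cite{BLR1} by a renorming of an arbitrary space containing $c_0$. The two forms of almost squareness were harder to tell apart, and the first LASQ space that is not WASQ is a Lipschitz-free space due to Kaasik and Veeorg \cite{KV}. It remained open whether a LASQ space can fail the D2P. The best result on this problem that we know of is by Rodr\'iguez and Rueda Zoca \cite{RR}. They renormed every space with a complemented copy of $c_0$ so that the ball has arbitrarily small relatively weakly open subsets, while the LD2P and a quantitative weakening of LASQ hold. Their constants can be taken close to the optimal value, but do not reach it.

The isomorphic side of the subject is even less understood. A space has an equivalent almost square norm exactly when it contains $c_0$ \cite{ALL,BLR2}, and all the LASQ spaces that we are aware of in the literature contain $c_0$ or $\ell_1$. Moreover, L\'opez-P\'erez and Rueda Zoca \cite{LR} recently recorded as open the question of whether even the LD2P is compatible with the convex point of continuity property. In this paper we answer both the D2P problem and this last question.

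In Section~\ref{sec:c0} we prove that every Banach space containing $c_0$, complemented or not, has an equivalent LASQ norm whose ball has arbitrarily small relatively weakly open subsets (Theorem~\ref{thm:c0}). This settles the D2P problem, but only isometrically, as these spaces have other norms with the D2P.

Section~\ref{sec:variation} contains our main result, Theorem~\ref{thm:main}. It provides a LASQ space that is asymptotically uniformly convex and has type 2. The weak and norm topologies agree on its unit sphere, it has the point of continuity property, and neither $c_0$ nor $\ell_1$ is finitely representable in it. The space is a periodic function space version of the spaces of Pisier and Xu \cite{PX}, who simplified James's construction \cite{James} of a non-reflexive space of type 2. What is new is its isometric geometry under a suitable norm. Asymptotically uniformly convex spaces without the Radon--Nikod\'ym property go back to Girardi \cite{Girardi}.

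In Subsection~\ref{subsec:squares} we show that every continuous periodic function can be split in a way that produces a square for all the norms $V_n$ at once, where $V_n$ measures the variation along $n$ arcs. In Subsection~\ref{subsec:auc} we prove that a perturbation vanishing on a fine grid adds to these variations. This gives asymptotic uniform convexity, and also a LASQ Kadec norm on $C[0,1]$. Finally, in Subsection~\ref{subsec:type} we prove the type estimate and deduce that WASQ spaces can have type 2 as well.

\section{Notation and preliminary results}\label{sec:prelim}

All Banach spaces are real. The closed unit ball, the unit sphere and the dual of $X$ are written $B_X$, $S_X$ and $X^*$. By the triangle inequality, $X$ is LASQ as soon as for every $x\in S_X$ and $\eps>0$ there is $y\in S_X$ with $\norm{x\pm y}\le1+\eps$.

A norm is \emph{Kadec} if the weak and norm topologies agree on its unit sphere. The space $X$ has the \emph{point of continuity property} (PCP) if every non-empty bounded subset of $X$ has non-empty relatively weakly open subsets of arbitrarily small diameter. The \emph{convex point of continuity property} asks this only of convex sets. Both properties pass to subspaces and to equivalent norms.

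Following \cite{JLPS}, we call $X$ \emph{asymptotically uniformly convex} (AUC) if for every $t\in(0,1]$ there is $\delta\in(0,t]$ such that every $x\in S_X$ admits a closed subspace $Y$ of finite codimension with
\begin{equation}\label{eq:auc}
  \norm{x+y}\ge1+\delta\qquad\text{whenever } y\in Y \text{ and } \norm y\ge t.
\end{equation}
The next lemma is known (see \cite[Proposition~2.6]{JLPS}). We include the short proof because we also need its pointwise form.

\begin{lem}\label{lem:pcp}
If \eqref{eq:auc} can be achieved for all $x\in S_X$ and $t\in(0,1]$, with $\delta$ allowed to depend on $x$, then the norm of $X$ is Kadec. If $X$ is AUC, then $X$ also has the PCP.
\end{lem}

\begin{proof}
Assume \eqref{eq:auc}. The set $U:=\{z:\dist(z-x,Y)<\delta/2\}$ is weakly open. Let $z\in U$ with $\norm z\le1+\delta/2$, and choose $y\in Y$ with $\norm{z-x-y}<\delta/2$. Then $\norm{x+y}<1+\delta$, so $\norm y<t$ and $\norm{z-x}<2t$. This proves the first assertion.

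Now let $X$ be AUC and let $A$ be bounded with $R:=\sup_{a\in A}\norm a>0$. Choose $c$ with $1<cR<1+\delta/2$, take $a\in cA$ with $\norm a>1$, and put $x:=a/\norm a$. Then $a\in U$ and $U\cap cA$ has diameter at most $4t$. So $A$ has a non-empty relatively weakly open subset of diameter at most $4tR$.
\end{proof}

Finally, $X$ has \emph{type 2} if there is a constant $C$ such that
\[
  \E\Big\|\sum_i\eps_ix_i\Big\|^2\le C\sum_i\norm{x_i}^2
\]
for all finite families $(x_i)$ in $X$, where the $\eps_i$ are independent uniform signs.

\section{Renorming spaces that contain \texorpdfstring{$c_0$}{c0}}\label{sec:c0}

As in \cite{BLR1,RR}, the new ball will be the convex hull of a symmetric body and of sets $\pm K$, where certain averages in $K$ have small weak neighborhoods. As in \cite{BLR2}, ultrafilter limits replace a projection onto $c_0$. The additional ingredient is a path of functionals whose ends are asymptotically opposite. It lets us cut any convex combination into two nearly equal halves.

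\begin{thm}\label{thm:c0}
Every Banach space $X$ containing an isomorphic copy of $c_0$ has an equivalent LASQ norm whose unit ball has non-empty relatively weakly open subsets of arbitrarily small diameter.
\end{thm}

\begin{proof}
Let $\Gamma:=\N\times(\mathbb Q\cap[-1,1])\times\N$. Choose vectors $(u_i)_{i\in\N}$ and $(e_\gamma)_{\gamma\in\Gamma}$ which together are equivalent to the unit vector basis of $c_0$. By the Hahn--Banach theorem, they have uniformly bounded biorthogonal functionals $u_i^*,e_\gamma^*\in X^*$. Fix a free ultrafilter $\mathcal U$ on $\N$. We may assume that
\begin{equation}\label{eq:limits}
  \lim_{i,\mathcal U}u_i^*=0\quad\text{and}\quad
  \lim_{n,\mathcal U}e^*_{(i,\alpha,n)}=0\quad\text{for all }i,\alpha
\end{equation}
in the weak$^*$ topology. Indeed, these limits vanish on all the chosen vectors, so each can be subtracted from the terms of its sequence.

For $k,i\in\N$ and $\alpha\in[-1,1]$, put
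\[
  x_k:=u_1+\dots+u_k,\qquad
  \varphi_{i,\alpha}:=-u_1^*+(1+\alpha)u_i^*+(1-\alpha)u_{i+1}^*.
\]
Then $\varphi_{i,\alpha}(x_k)$ equals $-1$, $\alpha$ or $1$ according as $k<i$, $k=i$ or $k>i$. For $\gamma=(i,\alpha,n)\in\Gamma$, let $\psi_\gamma:=\varphi_{i,\alpha}+e_\gamma^*$. We claim that
\begin{equation}\label{eq:zero}
  \inf_{\gamma\in\Gamma}|\psi_\gamma(x)|=0\qquad\text{for every }x\in X.
\end{equation}
Since $\varphi_{i,-1}=\varphi_{i+1,1}$, the numbers $\varphi_{i,\alpha}(x)$ form an interval. It contains $\varphi_{1,1}(x)=u_1^*(x)$, and its closure contains $-u_1^*(x)$ by \eqref{eq:limits}. So $|\varphi_{i,\alpha}(x)|$ can be made arbitrarily small with $\alpha$ rational, and the second part of \eqref{eq:limits} gives \eqref{eq:zero}.

Let $E$ be the closed span of all the $e_\gamma$, and let $E_k$ be the closed span of those with first index $k$. Define
\begin{align*}
  D&:=\{x\in X:|\psi_\gamma(x)|\le1\text{ for all }\gamma\in\Gamma\},\\
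  A_0&:=\{x\in D:\dist(x,E)\le1,\ |u_1^*(x)|\le1/2\},\\
  A_k&:=D\cap(x_k+E_k)\qquad(k\ge1),
\end{align*}
and $A:=A_0\cup\bigcup_{k\ge1}(A_k\cup-A_k)$. Note that $x_k\in A_k$. The $\psi_\gamma$ are uniformly bounded and restrict to the coordinate functionals of $E$. Hence $A$ is bounded and $A_0$ is a neighborhood of $0$. So $B:=\overline{\conv}(A)$ is the unit ball of an equivalent norm $\nnorm\cdot$, and $\nnorm{\psi_\gamma}\le1$ for all $\gamma$.

\textbf{Step 1.} \emph{The new norm is LASQ.}
Fix $\gamma=(i,\alpha,n)$ and $a\in A$. If $a\in\pm A_k$ with $k\notin\{0,i\}$, then $|\psi_\gamma(a)|=1$. If $a$ belongs to $A_0$, $A_i$ or $-A_i$, then both points $a+(\pm1-\psi_\gamma(a))e_\gamma$ belong to the same set, and $a$ lies between them. In all cases, $a$ is a convex combination of points of $A$ at which $|\psi_\gamma|=1$.

Let $x\in\conv(A)$ and $\eps\in(0,1)$, and use \eqref{eq:zero} to choose $\gamma$ such that $s:=\psi_\gamma(x)$ satisfies $|s|<\eps$. By the above,
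\[
  x=\frac{1+s}2\,v+\frac{1-s}2\,w
\]
with $v,w\in B$, $\psi_\gamma(v)=1$ and $\psi_\gamma(w)=-1$. Put $y:=(v-w)/2$. Then $\nnorm y=1$, $x+y=v+sy$ and $x-y=w+sy$. Thus $\nnorm{x\pm y}\le1+\eps$. Since $\conv(A)$ is dense in $B$, the norm is LASQ.

\textbf{Step 2.} \emph{The ball has small relatively weakly open subsets.}
Fix $N\in\N$ and $\eta>0$. Put $z:=\frac1N\sum_{k\le N}x_k$ and
\[
  W:=\{x\in B:|u_j^*(x-z)|<\eta\text{ for }j\le N+1\}.
\]
Take $x\in W\cap\conv(A)$, and write it as a finite convex combination
\[
  x=\sum_{k\ge1}\lambda_ka_k+\mu b,\qquad
  a_k\in A_k,\quad b\in\conv\Big(A_0\cup\bigcup_{k\ge1}-A_k\Big).
\]
From $1-\eta<u_1^*(x)\le1-\mu/2$ we get $\mu<2\eta$. Let $\eta':=(1+2\sup_j\nnorm{u_j^*})\eta$. Evaluating $u_j^*$ gives
\[
  \Big|\sum_{k\ge j}\lambda_k-\frac{N+1-j}N\Big|<\eta'\qquad(j\le N+1).
\]
So $|\lambda_k-1/N|<2\eta'$ for $k\le N$, and $\sum_{k>N}\lambda_k<\eta'$. The vectors $a_k-x_k\in E_k$ have disjoint supports and coordinates in $[-2,2]$, so their sum over $k\le N$ lies in $2A_0$. Consequently
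\[
  \nnorm{x-z}\le\frac2N+(2N+1)\eta'+2\eta,
\]
which is at most $3/N$ for small $\eta$. As $W\cap\conv(A)$ is dense in $W$, the diameter of $W$ is then at most $6/N$.
\end{proof}

\section{Variation norms on the circle}\label{sec:variation}

Let $\Cp$ be the space of continuous real functions on $\T=\R/\mathbb Z$, taken modulo constants. We also view its elements as $1$-periodic functions on $\R$.

\begin{defn}
A \emph{configuration of order $n\ge0$} is a tuple $\sigma=(t_1,\dots,t_{2n})$ with $t_1\le\dots\le t_{2n}\le t_1+1$. For $f\in\Cp$ we put
\[
  \sigma(f):=\sum_{i=1}^{2n}(-1)^if(t_i),\qquad
  V_n(f):=\max\{\sigma(f):\sigma\text{ has order }n\}.
\]
A configuration attaining this maximum is \emph{optimal} for $V_n(f)$.
\end{defn}

Thus a configuration is a cyclically ordered list of points of $\T$ with alternating signs. We have $V_0=0$ and $V_1(f)=\max f-\min f$. The \emph{gaps} of a non-empty finite set $F\subset\T$ are the components of $\T\setminus F$.

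\begin{fact}\label{fact:V}
Let $f\in\Cp$ and $1\le m\le n$.
\begin{enumerate}
\item\label{it:norm} $V_n$ is a norm on $\Cp$, and $V_m\le V_n\le\frac nmV_m$.
\item\label{it:small} $V_k(f)/k\to0$ as $k\to\infty$.
\item\label{it:nodes} If $f$ is monotone on every gap of $F$, then some optimal configuration for $V_n(f)$ has all its points in $F$.
\end{enumerate}
\end{fact}

\begin{proof}
\ref{it:norm}. A cyclic shift of a configuration changes $\sigma$ to $-\sigma$, so $V_n$ is a seminorm. Repeating a point gives $V_m\le V_n$. Keeping the $m$ largest of the increments $f(t_{2i})-f(t_{2i-1})$ gives the other inequality.

\ref{it:small}. For Lipschitz $f$, the sequence $(V_k(f))$ is bounded. The general case follows by density, since $V_k/k\le V_1$.

\ref{it:nodes}. Start with an optimal configuration. Let its points in a given gap move in the closure of that gap, keeping their order. The values of $f$ at these points range over a simplex, on which $\sigma(f)$ is affine. Every vertex of the simplex is obtained by placing all these points at the ends of the gap.
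\end{proof}

For $\theta\in(0,1)$ and a real sequence $a=(a_j)_{j\ge0}$, write
\[
  |a|_\theta:=\Big(\sum_{j\ge0}4^{-j\theta}a_j^2\Big)^{1/2}.
\]
Put $v_j(f):=V_{2^j}(f)$, and define
\[
  X_\theta:=\{f\in\Cp:\norm f<\infty\},\qquad
  \norm f:=\big|(v_j(f))_{j\ge0}\big|_\theta.
\]
This norm dominates $V_1$, and Fatou's lemma shows that it is complete. The space contains all piecewise linear functions. If $f\in X_\theta$ and $f_k$ is its linear interpolant at the multiples of $1/k$, then $V_n(f_k)\le V_n(f)$ by Fact~\ref{fact:V}\ref{it:nodes}. Also $V_n(f-f_k)\to0$ for each $n$, so $\norm{f-f_k}\to0$ by dominated convergence. In particular, $X_\theta$ is separable.

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\theta\in(0,1)$.
\begin{enumerate}
\item\label{it:square} For every $f\in S_{X_\theta}$ and every $\lambda\in(0,1)$ there are $g,h\in S_{X_\theta}$ with
\[
  f=(1-\lambda)g+\lambda h\quad\text{and}\quad\norm{g-h}=2.
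\]
\item\label{it:auc} The space $X_\theta$ is AUC.
\item\label{it:type} If $\theta>1/2$, then $X_\theta$ has type 2.
\end{enumerate}
\end{thm}

The three parts are proved in the next three subsections. We first record the consequence announced in the introduction.

\begin{cor}\label{cor:main}
The space $X_\theta$ is LASQ, has a Kadec norm and has the PCP. No non-zero subspace of $X_\theta$ has an equivalent norm which has the D2P or is WASQ. In particular, the LD2P is compatible with the convex point of continuity property.
\end{cor}

\begin{proof}
With $\lambda=1/2$ and $y:=(g-h)/2$, part \ref{it:square} gives $\norm{f\pm y}=\norm y=1$. The Kadec property and the PCP follow from part \ref{it:auc} and Lemma~\ref{lem:pcp}. The PCP excludes the D2P, and hence WASQ, for every equivalent norm on a non-zero subspace.
\end{proof}

\subsection{Simultaneous squares}\label{subsec:squares}

Theorem~\ref{thm:main}\ref{it:square} is an immediate consequence of the following statement, which does not involve $\theta$.

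\begin{prop}\label{prop:squares}
For every $f\in\Cp$ and $\lambda\in(0,1)$ there are $g,h\in\Cp$ such that $f=(1-\lambda)g+\lambda h$ and
\[
  V_n(g)=V_n(h)=V_n(f),\qquad V_n(g-h)=2V_n(f)\qquad\text{for all }n.
\]
\end{prop}

We will prove this for piecewise linear functions by induction on the number of oscillations, and then pass to the limit.

A \emph{zigzag of order $m\ge1$} is a cyclic sequence $\ell=(\ell_1,\dots,\ell_{2m})$ of positive numbers with $\sum_i(-1)^i\ell_i=0$. We say that $f\in\Cp$ \emph{has zigzag $\ell$} if $\T$ splits into consecutive arcs $I_1,\dots,I_{2m}$ such that $(-1)^if$ is non-decreasing on $I_i$ and increases there by $\ell_i$. Every non-constant piecewise linear function has a zigzag.

For $1\le r\le m$, let $c_r(\ell)$ be the least value of $\sum_{i\in S}\ell_i$ over all sets $S$ of $r$ indices, no two of which are cyclically adjacent. Put $c_r(\ell):=0$ for $r\le0$, and
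\[
  V_n(\ell):=\frac12\sum_i\ell_i-c_{m-n}(\ell).
\]
These numbers are invariant under cyclic shifts of $\ell$.

If $m\ge2$ and $\ell_k$ is a smallest entry, the \emph{reduction of $\ell$ at $k$} is the zigzag of order $m-1$ obtained by replacing $\ell_{k-1},\ell_k,\ell_{k+1}$ with the single entry $\ell_{k-1}-\ell_k+\ell_{k+1}$. This is the familiar cancellation of a shortest oscillation from topological persistence (cf.\ \cite{ELZ}), and part \ref{it:reduce} below is a folklore exchange argument.

\begin{lem}\label{lem:zigzag}
Let $\ell$ be a zigzag of order $m$.
\begin{enumerate}
\item\label{it:formula} If $f$ has zigzag $\ell$, then $V_n(f)=V_n(\ell)$ for all $n\ge1$.
\item\label{it:reduce} If $\ell'$ is a reduction of $\ell$, then $V_n(\ell')=V_n(\ell)$ for $1\le n<m$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:formula}. By Fact~\ref{fact:V}\ref{it:nodes}, we need only consider configurations made of endpoints of the arcs $I_i$. Given one, put $s_i:=1$ if $I_i$ lies in one of the arcs $[t_{2j-1},t_{2j}]$, and $s_i:=-1$ otherwise. The sign sequences that arise from configurations of order $n$ are exactly those with at most $2n$ cyclic sign changes. With $S:=\{i:s_i\ne(-1)^i\}$, we have
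\[
  \sigma(f)=\frac12\sum_is_i(-1)^i\ell_i=\frac12\sum_i\ell_i-\sum_{i\in S}\ell_i.
\]
If $n\ge m$, we can take $S=\emptyset$. If $n<m$, then $S$ cannot be the whole index set, and the number of sign changes is $2m$ minus twice the number of maximal runs of consecutive indices in $S$. So the constraint is that $S$ has at least $m-n$ runs. Keeping one index from each of $m-n$ runs does not increase $\sum_{i\in S}\ell_i$, and the formula follows.

\ref{it:reduce}. Let the reduction be at $k$, and put $r:=m-n\ge1$. Some set $S$ attaining $c_r(\ell)$ contains either $k$ or both $k-1$ and $k+1$. Indeed, if an optimal set contains exactly one neighbor of $k$, replace that neighbor with $k$. If it contains none of the three indices, replace any of its elements with $k$.

The admissible $r$-sets for $\ell$ that contain $k$ correspond to the admissible $(r-1)$-sets for $\ell'$ that omit the new entry. Those that contain $k-1$ and $k+1$ correspond to the ones that include it. In both cases the sum drops by $\ell_k$. Hence $c_r(\ell)=\ell_k+c_{r-1}(\ell')$. Since $\sum_i\ell_i=2\ell_k+\sum_i\ell_i'$, we are done.
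\end{proof}

The next lemma is the heart of the construction.

\begin{lem}\label{lem:discrete}
Let $\ell$ be a zigzag of order $m$ and let $\lambda\in(0,1)$. There are zigzags $p$ and $q$ of order $m$, with all entries at least $\min_i\ell_i$, such that $\ell=(1-\lambda)p+\lambda q$ and
\[
  V_n(p)=V_n(q)=V_n(\ell),\qquad V_n(r)=2V_n(\ell)\qquad(n\ge1),
\]
where $r$ is the zigzag given by $r_i:=q_i+p_{i+1}$.
\end{lem}

\begin{proof}
If $m=1$, take $p=q=\ell$. Let $m\ge2$. After a cyclic shift, we may assume that $a:=\ell_2$ is a smallest entry. The reduction at $2$ is
\[
  \ell'=(L,\ell_4,\dots,\ell_{2m}),\qquad L:=\ell_1-a+\ell_3,
\]
and all its entries are at least $a$. By induction, the lemma holds for $\ell'$ with zigzags
\[
  p'=(P,p_4,\dots,p_{2m}),\qquad q'=(Q,q_4,\dots,q_{2m})
\]
and the associated zigzag $r'$.

We have $a\le\ell_1\le L=(1-\lambda)P+\lambda Q$. So the broken line from $(a,a)$ through $(P,a)$ to $(P,Q)$ contains a point $(p_1,q_1)$ with $(1-\lambda)p_1+\lambda q_1=\ell_1$. Define
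\[
  p_2:=q_2:=a,\qquad p_3:=P+a-p_1,\qquad q_3:=Q+a-q_1.
\]
Then $p$ and $q$ are zigzags with entries at least $a$, and $\ell=(1-\lambda)p+\lambda q$. Their reductions at $2$ are $p'$ and $q'$.

We check that $r'$ is a reduction of $r$. All entries of $r$ are at least $2a$. Moreover, $r$ is obtained from $r'$ by replacing the two consecutive entries $q_{2m}+P$ and $Q+p_4$ with
\[
  r_{2m}=q_{2m}+p_1,\qquad r_1=q_1+a,\qquad r_2=a+p_3,\qquad r_3=q_3+p_4.
\]
By the choice of $(p_1,q_1)$, one of the following cases occurs.

\textbf{Case 1.} $q_1=a$. Then $r_1=2a$ is a smallest entry. We have $r_{2m}-r_1+r_2=q_{2m}+P$ and $r_3=Q+p_4$, so the reduction at $1$ is $r'$.

\textbf{Case 2.} $p_1=P$. Then $r_2=2a$ is a smallest entry. We have $r_{2m}=q_{2m}+P$ and $r_1-r_2+r_3=Q+p_4$, so the reduction at $2$ is $r'$.

For $n<m$, the required equalities now follow from Lemma~\ref{lem:zigzag}\ref{it:reduce} and the induction hypothesis. For $n\ge m$, they say that $p$, $q$ and $\ell$ have the same sum, and that $r$ has twice that sum. This holds because $p'$, $q'$ and $\ell'$ have the same sum, each of these sums has increased by $2a$, and $\sum_ir_i=\sum_ip_i+\sum_iq_i$.
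\end{proof}

To pass to the limit we need compactness. Write $\omega_f$ for the modulus of continuity of $f$.

\begin{lem}\label{lem:modulus}
Let $\lambda\in(0,1)$, and let $f,g,h\in\Cp$ satisfy $f=(1-\lambda)g+\lambda h$ and $V_n(g)=V_n(h)=V_n(f)$ for all $n$. Then
\[
  \omega_g(\delta)\le\frac4{1-\lambda}\,\omega_f(\delta)\qquad(0<\delta<1).
\]
\end{lem}

\begin{proof}
Fix $\rho>\omega_f(\delta)$. By Fact~\ref{fact:V}\ref{it:small}, some $n\ge0$ maximizes $V_n(f)-\rho n$. If $n=0$, then $\omega_g(\delta)\le V_1(g)\le\rho$. So assume that $n\ge1$, and let $\sigma$ be optimal for $V_n(f)$. By convexity, $\sigma$ is also optimal for $V_n(g)$ and $V_n(h)$.

Deleting two cyclically consecutive points of $\sigma$ lowers its order by one. By the choice of $n$, the values of $f$ at these points therefore differ by at least $\rho$. Hence every arc between consecutive points of $\sigma$ has length greater than $\delta$.

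Let $s\le t$ lie in an arc going from a point with sign $-$ to the next point of $\sigma$. Inserting $s$ with sign $+$ and $t$ with sign $-$ gives a configuration of order $n+1$. So $g(s)-g(t)\le\rho$ and $h(s)-h(t)\le\rho$. If also $t-s\le\delta$, then
\[
  (1-\lambda)(g(t)-g(s))=f(t)-f(s)+\lambda(h(s)-h(t))\le2\rho.
\]
Thus $|g(t)-g(s)|\le2\rho/(1-\lambda)$. The other arcs are treated in the same way, with the signs reversed. An interval of length $\delta$ contains at most one point of $\sigma$, so $\omega_g(\delta)\le4\rho/(1-\lambda)$. Now let $\rho$ decrease to $\omega_f(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:squares}]
We may assume that $f$ is not constant. Suppose first that $f$ is piecewise linear, with zigzag $\ell$ on the arcs $I_i=[a_i,a_{i+1}]$. Take $p$, $q$ and $r$ from Lemma~\ref{lem:discrete}, and choose $b_i\in I_i$ with $|f(b_i)-f(a_i)|=(1-\lambda)p_i$. Define $g$ and $h$ through their derivatives:
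\[
  (g',h'):=
  \begin{cases}
    \big(f'/(1-\lambda),\,0\big)&\text{on }[a_i,b_i],\\
    \big(0,\,f'/\lambda\big)&\text{on }[b_i,a_{i+1}].
  \end{cases}
\]
The increments of $g$ and $h$ on $I_i$ are $(-1)^ip_i$ and $(-1)^iq_i$. So both functions are periodic, they have zigzags $p$ and $q$, and $f=(1-\lambda)g+\lambda h$. On $[b_i,b_{i+1}]$, the function $(-1)^i(h-g)$ is non-decreasing and increases by $q_i+p_{i+1}$. Hence $h-g$ has zigzag $r$, and Lemma~\ref{lem:zigzag}\ref{it:formula} gives the conclusion.

For general $f$, choose non-constant piecewise linear functions $f_k\to f$ uniformly. Decompose $f_k=(1-\lambda)g_k+\lambda h_k$ as above, using representatives that vanish at $0$. The sequence $(f_k)$ is equicontinuous, and so is $(g_k)$ by Lemma~\ref{lem:modulus}. By the Arzel\`a--Ascoli theorem, $(g_k)$ and hence $(h_k)$ converge uniformly along a subsequence. Each $V_n$ is continuous under uniform convergence, so the limits have the required properties.
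\end{proof}

\subsection{Asymptotic uniform convexity}\label{subsec:auc}

For a finite set $F\subset\T$, the functions that are constant on $F$ form a closed subspace of finite codimension, both in $\Cp$ and in $X_\theta$. These are the subspaces that we will use in \eqref{eq:auc}.

\begin{lem}\label{lem:insert}
Let $f\in\Cp$ and $n,k\ge1$. Let $F\subset\T$ be a finite set containing the points of an optimal configuration for $V_n(f)$, and assume that $f$ oscillates by at most $\eta$ on each gap of $F$. If $y\in\Cp$ is constant on $F$, then
\[
  V_n(f+y)\ge V_n(f)\quad\text{and}\quad
  V_{n+2k}(f+y)\ge V_n(f)+V_k(y)-2k\eta.
\]
\end{lem}

\begin{proof}
We may assume that $y=0$ on $F$. Let $\sigma$ be the given configuration. Then $\sigma(f+y)=\sigma(f)$, which proves the first inequality.

Let $\tau$ be optimal for $V_k(y)$. Its points in $F$ contribute nothing to $\tau(y)$. Consider a gap $J$ containing $k_J\ge1$ points of $\tau$. These points form a block with alternating signs. The block can be inserted into $\sigma$ provided that its length is even and its first sign is opposite to that of the preceding point of $\sigma$.

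If the first sign is wrong, we put the left endpoint of $J$ in front of the block. If the length is then odd, we append the right endpoint of $J$. The resulting block has at most $2k_J$ points, and its value on $y$ is unchanged.

Inserting all the blocks into $\sigma$ gives a configuration $\sigma'$ of order at most $n+2k$, with $\sigma'(y)=V_k(y)$. At most $2k$ pairs have been inserted, and each lies in the closure of a gap. Hence $\sigma'(f)\ge V_n(f)-2k\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:auc}]
Fix $t\in(0,1]$. Choose an integer $m\ge2$ with $2^{1-m(1-\theta)}\le t/4$, and put
\[
  \gamma:=\frac t{2(2^{m\theta}+1)}.
\]
Let $f\in S_{X_\theta}$. Choose $J$, and then $\eta>0$, so that
\[
  \beta:=\Big(\sum_{j>J}4^{-j\theta}v_j(f)^2\Big)^{1/2}\le\min\Big\{\frac t{16},\frac\gamma2\Big\},
  \qquad
  \Big(\sum_{j\le J}4^{-j\theta}(2^{j+1}\eta)^2\Big)^{1/2}\le\frac t8.
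\]
Take a finite set $F$ that contains an optimal configuration for $V_n(f)$ for each $n\le2^{J+m}$, and on whose gaps $f$ oscillates by at most $\eta$. Let $y\in X_\theta$ be constant on $F$ with $\norm y\ge t$, and define
\[
  d_j:=\begin{cases}
    v_j(f+y)-v_j(f)&\text{if }j\le J+m,\\
    v_j(f+y)&\text{if }j>J+m.
  \end{cases}
\]
All $d_j$ are non-negative by Lemma~\ref{lem:insert}, so
\begin{equation}\label{eq:gain}
  \norm{f+y}^2\ge1-\beta^2+|d|_\theta^2.
\end{equation}

For $j\le J$, apply Lemma~\ref{lem:insert} with $k=2^j$ and $n=2^{j+m}-2^{j+1}$. By Fact~\ref{fact:V}\ref{it:norm}, we have $V_n(f)\ge(1-2^{1-m})v_{j+m}(f)$. Therefore
\[
  v_j(y)\le d_{j+m}+2^{1-m}v_{j+m}(f)+2^{j+1}\eta.
\]
For $j>J$, the triangle inequality gives $v_j(y)\le d_j+2v_j(f)$. Shifting a sequence by $m$ places multiplies $|\cdot|_\theta$ by at most $2^{m\theta}$. Hence
\[
  t\le\norm y\le(2^{m\theta}+1)|d|_\theta+2^{1-m(1-\theta)}+\frac t8+2\beta
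  \le(2^{m\theta}+1)|d|_\theta+\frac t2.
\]
It follows that $|d|_\theta\ge\gamma$, and \eqref{eq:gain} yields $\norm{f+y}^2\ge1+3\gamma^2/4$. Since $\gamma$ does not depend on $f$, the space is AUC.
\end{proof}

With faster decaying weights, the same tools renorm the whole of $\Cp$.

\begin{thm}\label{thm:C}
The space $C[0,1]$ has an equivalent Kadec norm with the property in Theorem~\ref{thm:main}\ref{it:square}. In particular, this norm is LASQ.
\end{thm}

\begin{proof}
The space $(\Cp,V_1)$ is isomorphic to a subspace of finite codimension in $C[0,1]$, and hence to $C[0,1]$. Put
\[
  \nnorm f:=\sum_{i\ge1}2^{-i}V_i(f).
\]
Then $V_1\le\nnorm\cdot\le2V_1$, and Proposition~\ref{prop:squares} gives the required decompositions.

Let $\nnorm f=1$ and $t\in(0,1]$. By Fact~\ref{fact:V}, there is $n\ge1$ with $V_{n+2}(f)-V_n(f)\le t/8$. Choose $M\ge n+2$ with $\sum_{i>M}2^{-i}V_i(f)\le2^{-n-5}t$. Let $F$ be a finite set that contains optimal configurations for $V_1(f),\dots,V_M(f)$, and on whose gaps $f$ oscillates by at most $t/16$.

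If $y$ is constant on $F$ and $\nnorm y\ge t$, then $V_1(y)\ge t/2$. Lemma~\ref{lem:insert} gives $V_i(f+y)\ge V_i(f)$ for $i\le M$, and $V_{n+2}(f+y)\ge V_{n+2}(f)+t/4$. So $\nnorm{f+y}\ge1+2^{-n-5}t$, and Lemma~\ref{lem:pcp} applies.
\end{proof}

\subsection{Type 2}\label{subsec:type}

The remaining part of Theorem~\ref{thm:main} is the analogue for $X_\theta$ of the type 2 theorem of Pisier and Xu \cite{PX}. We give a direct chaining proof, which spares us the identification of $X_\theta$ with an interpolation space.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:type}]
Throughout the proof, $C$ denotes constants depending only on $\theta$. Let $f_1,\dots,f_N\in X_\theta$, not all zero, and put $\Phi:=(f_1,\dots,f_N)\colon[0,1]\to\ell_2^N$. Define
\[
  w_j:=\sup\sum_{k=1}^{2^j}\norm{\Phi(b_k)-\Phi(a_k)}_2,
\]
where the supremum is over non-overlapping intervals $[a_k,b_k]\subset[0,1]$. Let $G:=\sum_i\eps_if_i$. We will show that
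\[
  |w|_\theta^2\le C\sum_i\norm{f_i}^2\quad\text{and}\quad\E\norm G^2\le C|w|_\theta^2.
\]

\textbf{Step 1.} The absolute increments of a scalar function $f$ over $k$ non-overlapping intervals have sum at most $2V_k(f)$. So, for any family of non-overlapping intervals, the $k$-th largest absolute increment is at most $2V_k(f)/k$. By the Cauchy--Schwarz inequality and dyadic grouping,
\[
  w_j^2\le2^j\sum_i\sum_{k\le2^j}\frac{4V_k(f_i)^2}{k^2}
  \le8\sum_i\sum_{l\le j}2^{j-l}v_l(f_i)^2.
\]
Multiplying by $4^{-j\theta}$ and summing over $j$, we get
\[
  |w|_\theta^2\le8\Big(\sum_{s\ge0}2^{s(1-2\theta)}\Big)\sum_i\norm{f_i}^2.
\]
The series converges because $\theta>1/2$.

\textbf{Step 2.} Put $\rho_j:=2^{-j}w_j>0$. This sequence is non-increasing, and it tends to $0$ by Step~1. For each $j$, start from $s_0=0$ and let $s_{k+1}$ be the first $s\in(s_k,1]$ with $\norm{\Phi(s)-\Phi(s_k)}_2=2\rho_j$, as long as there is one. By the definition of $w_j$, this produces at most $2^j$ points. Let $\pi_j(s)$ be the last of them in $[0,s]$. Then $\pi_0=0$ and $\norm{\Phi(s)-\Phi(\pi_j(s))}_2\le2\rho_j$. Hence
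\[
  G(s)-G(0)=\sum_{j\ge0}\xi_j(s),\qquad\xi_j(s):=G(\pi_{j+1}(s))-G(\pi_j(s)).
\]
The function $\xi_j$ is constant on each interval of a non-random partition of $[0,1]$ into at most $2^{j+2}$ intervals. Its values $\xi_{j,k}$ on these intervals are Rademacher sums whose coefficient vectors have Euclidean norm at most $4\rho_j$.

Fix $r\ge2$ with $\kappa:=1-1/r>\theta$. Let $\sigma$ be a configuration of order $l'=2^l$, with its points represented in $[0,1)$. Since the signs alternate, the points in the $k$-th interval contribute $0$ or $\pm\xi_{j,k}$ to $\sigma(\xi_j)$. At most $\min\{2l',2^{j+2}\}$ intervals contribute. By H\"older's inequality,
\[
  |\sigma(\xi_j)|\le4\cdot2^{\kappa\min\{j,l\}}\Big(\sum_k|\xi_{j,k}|^r\Big)^{1/r}.
\]
The right-hand side does not depend on $\sigma$. By Khintchine's inequality, its last factor has $L_2$-norm at most $C2^{j/r}\rho_j=C2^{-\kappa j}w_j$. Summing over $j$, we obtain
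\[
  2^{-l\theta}\big(\E\,v_l(G)^2\big)^{1/2}
  \le C\sum_{j\le l}2^{-(l-j)\theta}\,2^{-j\theta}w_j
  +C\sum_{j>l}2^{-(j-l)(\kappa-\theta)}\,2^{-j\theta}w_j.
\]
The right-hand side is the convolution of $(2^{-j\theta}w_j)_j$ with a summable sequence. Taking $\ell_2$-norms in $l$ gives $\E\norm G^2\le C|w|_\theta^2$.
\end{proof}

Although $X_\theta$ has no WASQ renorming, it yields a WASQ space of the same type.

\begin{cor}\label{cor:wasq}
For $\theta\in(1/2,1)$, the space $L_2([0,1];X_\theta)$ is WASQ and has type 2. In particular, a WASQ space need not contain $c_0$ or $\ell_1$.
\end{cor}

\begin{proof}
Type 2 passes to $L_2([0,1];X_\theta)$ by Fubini's theorem. The set
\[
  \{(x,y)\in X_\theta\times X_\theta:\norm{x+y}=\norm{x-y}=\norm y=\norm x\}
\]
is closed, and its first projection is onto by Theorem~\ref{thm:main}\ref{it:square}. Let $u$ be a unit vector of $L_2([0,1];X_\theta)$. The Jankov--von Neumann selection theorem \cite[Theorem~18.1]{Kechris} gives a Lebesgue measurable function $y$ such that $(u(s),y(s))$ lies in this set for almost all $s$. If $(r_n)$ are the Rademacher functions, then $\norm{u\pm r_ny}=\norm{r_ny}=1$. The sequence $(r_ny)$ is weakly null, as one sees by approximating $y$ with simple functions.
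\end{proof}

We close with a remark and two questions.

\begin{rem}
Small values of $\lambda$ in Theorem~\ref{thm:main}\ref{it:square} give further information. Let $P=x^*\otimes f$ be a rank-one projection of norm one on $X_\theta$, with $\norm f=\norm{x^*}=x^*(f)=1$. Then $x^*(h)=1$, so $\norm{h-Ph}=\norm{h-f}=2(1-\lambda)$. Hence $\norm{I-P}=2$. This is property $(\mathfrak D)$ from \cite{AHLP}, which is therefore also compatible with asymptotic uniform convexity and type 2.
\end{rem}

Theorem~\ref{thm:C} has a stronger conclusion than Theorem~\ref{thm:c0}, but its proof uses the whole circle.

\begin{quest}
Does $c_0$ have an equivalent norm that is both LASQ and Kadec?
\end{quest}

By Theorem~\ref{thm:main}, neither the PCP nor type 2 is an obstruction to LASQ renormings.

\begin{quest}
Which Banach spaces have an equivalent LASQ norm?
\end{quest}

\end{document}
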